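# Worst-case hardness of Ring-LWE with binary secrets: a reduction from ideals of bounded norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Implementations of Ring-LWE often draw the secret with coefficients in $\{0,1\}$ or $\{-1,0,1\}$. The worst-case reductions that support the problem do not cover such secrets: the known proofs for binary secrets need unstructured lattices or modules of at least logarithmic rank. In this paper we treat rank one. Over $\mathbb Z[X]/(X^n+1)$, with $n$ a power of two, we prove that search and decision Ring-LWE with binary or ternary secrets are at least as hard as finding short vectors, quantumly, in every ideal of norm at most $2^{(1-o(1))n}$. The approximation factor is polynomial in $n$, the number of samples and the modulus-to-noise ratio. The errors are spherical Gaussians, polynomial width suffices, and no arithmetic condition is put on the modulus. The reduction from bounded distance decoding is classical. More generally, every efficiently samplable distribution of short secrets with min-entropy $h$ is covered, for ideals of norm up to $2^{h-O(\log n)}$.

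## 1 Introduction

The Learning With Errors problem (LWE) of Regev [20] and its ring version (Ring-LWE) of Lyubashevsky, Peikert and Regev [15] underlie a large part of lattice-based cryptography. Confidence in them rests largely on worst-case reductions, which turn an algorithm for random instances into an algorithm for all lattices of a given family. For Ring-LWE this family consists of the ideals of the ring, see [15] and [18].

These reductions apply to a uniform secret and, by the transformation of [1], to a secret distributed like the errors. The secrets used in practice are much smaller. Homomorphic encryption schemes such as [9] and [10] take them binary or ternary, and sometimes sparse, because the size of the secret governs the growth of the noise. This leads to the question studied here: does Ring-LWE with a binary secret have a worst-case guarantee?

Without ring structure the answer is known. Goldwasser, Kalai, Peikert and Vaikuntanathan [14] replace the public matrix by a noisy matrix of low rank. The change cannot be detected under LWE in smaller dimension, and after it the samples no longer determine the secret. Better parameters were obtained in [8] and [16], and general secret distributions were treated in [6]. Over a cyclotomic ring of degree $n$, the same approach gives the following statement [5].

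**Theorem 1 (Boudgoust, Jeudy, Roux-Langlois, Wen).** *Under arithmetic conditions on the modulus $q$, and up to a polynomial increase of the noise, Module-LWE with binary secrets in rank $d$ is at least as hard as Module-LWE with uniform secrets in rank $k$, provided that*
$$d\ge (k+1)\log_2 q+\omega(\log n).$$

Ring-LWE is the case $d=1$, where there is no lower rank to pass to. Two works address non-standard secrets in this case. Bolboceanu, Brakerski, Perlman and Sharma [3] handle secrets drawn from subrings and ideals, and treat a further class under a new average-case decoding assumption. Brakerski and Döttling [7] handle general distributions, under Ring-LWE or an NTRU-type assumption. Their bounds require an entropy at least of order $n\log n$, whereas a binary secret has $n$ bits. To our knowledge, no reduction from a worst-case lattice problem to Ring-LWE with binary or ternary secrets was known.

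We give such a reduction. In the two statements below, $R=\mathbb Z[X]/(X^n+1)$, the number of samples is $m$, the modulus is $q$, and each coefficient of the errors has standard deviation $\sigma$.

**Main Result 1.** *Let the coefficient vector of the secret be uniform in $\{0,1\}^n$ or in $\{-1,0,1\}^n$, and let $2m^{1/4}n^{3/4}\log^2n\le\sigma\le q$. Suppose that search or decision Ring-LWE can be solved in polynomial time with inverse polynomial advantage. Then a polynomial-time quantum algorithm finds, in every non-zero ideal $I\subset R$ of norm at most $2^{n-\log^2n}$, a non-zero element of length at most*
$$23\,(q/\sigma)^2\sqrt m\;n^4\log^5n.$$

Non-zero elements of $R$ have length at least $1$, so this bound is also an approximation factor for the shortest vector problem on $I$ (Ideal-SVP). The proof uses only the size and the entropy of the secret, which gives a more general result.

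**Main Result 2.** *Let the secret follow any efficiently samplable distribution on $\{-1,0,1\}^n$ with min-entropy $h$, and let $2m^{1/4}n^{5/4}\log n\le\sigma\le q$. Then the conclusion of Main Result 1 holds for all non-zero ideals of norm at most $2^{h-\log^2n}$, with length $23\,(q/\sigma)^2\sqrt m\,n^5\log^3n$.*

The worst-case problem is Ideal-SVP with a bound on the norm. We do not prove that it is equivalent to Ideal-SVP for all ideals, and we do not reduce Ring-LWE with uniform secrets to Ring-LWE with binary ones. The norm bound is discussed in Section 2.1.1.

In the proof, matrices of low rank are replaced by fractions with a small denominator. Consider a sample $(a,as+e)$ modulo $R$. If $a$ is close to a fraction whose denominator has norm much smaller than $2^h$, the sample does not determine $s$. An algorithm that recovers $s$ for a random $a$ therefore distinguishes random points from points close to such fractions. We then show that this ability suffices to find the nearby fraction.

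We end this section with the notation. Section 2 contains the general reduction, its two main steps and examples. Section 3 derives a consequence for ideals of larger norm in a subring. The main proofs are in Section 4. Two algorithmic lemmas are proved in Appendix A, and Appendix B gathers the facts on Gaussian measures that we use.

### Computational setting and notation

Let $n\ge4$ be a power of two, $R=\mathbb Z[X]/(X^n+1)$ and $V=\mathbb R[X]/(X^n+1)$. We identify $V$ with $\mathbb R^n$ through the coefficients, so that $R=\mathbb Z^n$, and we write $\|\cdot\|$ for the Euclidean norm.

For $1\le l\le n/2$, the $l$-th *coordinate* of $x\in V$ is $x_l=x(\exp(i\pi(2l-1)/n))$. The coordinates define a ring isomorphism $V\simeq\mathbb C^{n/2}$, and $\|x\|^2=\frac2n\sum_l|x_l|^2$. With $\|x\|_{\rm op}=\max_l|x_l|$ we have
$$\|x\|\le\|x\|_{\rm op}\le\sqrt n\,\|x\|,\qquad \|xy\|\le\|x\|_{\rm op}\|y\|.$$
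The element $\bar x=x(X^{-1})$ has the conjugate coordinates, and multiplication by $\bar x$ is the adjoint of multiplication by $x$. We write $\mathbf 1_l$ for the element whose $l$-th coordinate is $1$ and whose other coordinates vanish. Since the algebraic norm of a non-zero element of $R$ is a non-zero integer,
$$\prod_l|\xi_l|\ge1\qquad\text{for all }\xi\in R\setminus\{0\}.\tag{1}$$

We also use the following conventions.

- **Ideals.** A non-zero ideal $I\subset R$ is given by a basis. Its norm is $N(I)=|R/I|$ and its dual lattice is $I^*$. We have $R\subset I^*\subset N(I)^{-1}R$ and $|I^*/R|=N(I)$, and $I^*$ is stable under multiplication by $R$.
- **Gaussians.** A *shape* is an element $v\in V$ with real non-negative coordinates. Shapes are compared coordinatewise. We denote by $\mathcal N(v)$ the centered Gaussian law on $V$ whose covariance is multiplication by $v$. Under $\mathcal N(v)$ the coordinates are independent isotropic planar Gaussians, and $|x_l|^2$ is exponential with mean $nv_l$. Under $\mathcal N(\sigma^2)$ the coefficients are independent with variance $\sigma^2$.
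- **Discrete Gaussians.** For a lattice coset $C$ and a positive definite $\Sigma$, the law $D_{C,\Sigma}$ gives $x\in C$ a mass proportional to $\exp(-\frac12\langle x,\Sigma^{-1}x\rangle)$.
- **Asymptotics.** All statements are for $n$ large enough. "Polynomial" means $n^{O(1)}$ and "negligible" means $n^{-\omega(1)}$. Distances between laws are in total variation. We set $\eta=\log n$. As usual, real numbers are treated as exact; polynomially many digits suffice throughout.

For $\Sigma\ge\eta^2\,\mathrm{Id}$, the law $D_{R+c,\Sigma}$ can be sampled in polynomial time up to a negligible error. This follows from [13, Theorem 4.1] applied to the lattice $\Sigma^{-1/2}R$.

Let $\mathcal S$ be a law on $R$ and $q\ge2$ an integer. An instance of $\mathrm{RLWE}(\mathcal S,q,m,\sigma)$ consists of the pairs
$$\big(A^{(j)},\;A^{(j)}s+E^{(j)}\bmod qR\big),\qquad j=1,\dots,m,$$
where $s\sim\mathcal S$, the $A^{(j)}$ are uniform in $R/qR$, and $E^{(j)}\sim\mathcal N(\sigma^2)$, all independent. A *solver with advantage $\delta$* is a polynomial-time algorithm of one of two kinds:

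- a search solver outputs $s$ with probability at least $\delta$;
- a decision solver distinguishes the instance from a uniform element of $(R/qR\times V/qR)^m$ with advantage at least $\delta$.

We always assume that $m$, $1/\delta$ and $\log q$ are polynomial, and we put $\alpha=\sigma/q$.

## 2 Hardness of Ring-LWE with short secrets

### 2.1 The worst-case reduction

Let $\mathcal S$ be samplable in polynomial time. We assume that, for some known $h\ge0$, $B\ge1$ and $\mu\in V$,
$$\max_{x\in R}\ \mathbb P_{s\sim\mathcal S}(s=x)\le2^{-h},\tag{$\mathcal H_h$}$$
$$\mathbb P_{s\sim\mathcal S}\big(\|s-\mu\|_{\rm op}>B\big)\ \text{ is negligible},\tag{$\mathcal H_B$}$$
$$2B\,(mn)^{1/4}\,\eta\le\sigma\le q.\tag{$\mathcal H_\sigma$}$$

**Theorem 2.** *Assume $(\mathcal H_h)$, $(\mathcal H_B)$ and $(\mathcal H_\sigma)$, and suppose that $\mathrm{RLWE}(\mathcal S,q,m,\sigma)$ has a solver with advantage $\delta$. Set*
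$$d_*=\frac{\alpha^2}{32\,B^2n^2\sqrt m\,\eta^3},\qquad \ell_*=\frac{23\,B^2n^3\sqrt m\,\eta^3}{\alpha^2}.$$
*There are polynomial-time algorithms that perform the following tasks for every non-zero ideal $I\subset R$ with*
$$N(I)\le 2^{h-50}\,\delta^{10}m^{-4}.\tag{2}$$

1. *Given $I$ and $z+x$, where $z\in I^*$ and $\|x\|\le d_*$, output $z$ with probability at least $1-2^{-n}$. This algorithm is classical if the solver is.*
2. *Given $I$, output $g\in I$ with $0<\|g\|\le\ell_*$, except with negligible probability. This algorithm is quantum.*

**Remark 1.** Rounding the second component of each sample shows that Theorem 2 also holds for errors rounded to the integers. It holds as well for Module-LWE of any polynomial rank whose secret has independent components of law $\mathcal S$. Indeed, a Ring-LWE instance is turned into such an instance by choosing the other components and their multipliers oneself.

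#### 2.1.1 Comments

**Discussion on the bound on the norm.** Condition (2) is the ring counterpart of the loss of dimension in [14] and [8]. There, $n$ binary unknowns are related to LWE in dimension about $n/\log_2q$, whose parity-check lattices have determinant about $2^n$. A lattice of small dimension can be padded into a larger one with the same determinant. We know no equally efficient padding for ideals, and Section 3 gives a weaker substitute.

Some dependence on $h$ is to be expected. If $\mathcal S$ is uniform on $2^h$ explicit secrets, exhaustive search takes time $2^hn^{O(1)}$. A version of Theorem 2 valid for all ideals would thus solve Ideal-SVP with polynomial factors in quantum time $2^{n^c}$ for every $c>0$.

**Known algorithms for the worst-case problem.** The elements of degree less than $k$ in an ideal of norm $2^h$ form a lattice of dimension $k$ and determinant at most $2^h$. Reducing this lattice gives length $2^{O(\sqrt h)}$ in polynomial time, or polynomial length in time $2^{O(h/\log n)}n^{O(1)}$. The quantum algorithm of [11] reaches approximation factors $\exp(\tilde O(\sqrt n))$. Ideals with many Galois symmetries are easier [4], but (2) also includes, for instance, all prime ideals of prime norm up to the bound. We know no established method that finds polynomially short vectors in all these ideals in polynomial time when $h=n^{\Omega(1)}$.

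**Discussion on the parameters.** The advantage $\delta$ affects only the running time and a polynomial factor in (2). The noise condition and the quantities $d_*$ and $\ell_*$ do not depend on it. We have not tried to optimize the powers of $n$. As in the unstructured results [8] and [16], the width of the errors must grow with $n$, so the constant widths used in implementations are not covered.

**Relation to other works.** Theorem 2 is meaningful for entropy $n^c$ with any $c>0$, to be compared with order $n\log n$ in [7], and it uses no average-case assumption. It does require secrets shorter than the errors, which [7] does not. Ideals of "small norm" are also studied by Felderhoff, Pellet-Mary, Stehlé and Wesolowski [12], who relate random prime ideals to arbitrary ones. Their norms are of size $n^{\Theta(n)}$ and grow with the approximation factor, so their result does not remove (2).

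### 2.2 Detecting and decoding fractions

Theorem 2 rests on two statements. The first turns the solver into a test on the torus $V/R$. The test does not depend on any ideal.

**Theorem 3.** *Under the assumptions of Theorem 2, set*
$$\varepsilon_0=2^{-23}\,\frac{\delta^5}{m^2},\qquad\rho=\frac{\alpha^2}{4B^2n\sqrt m\,\eta^2}.$$
*There is a polynomial-time randomized test on $V/R$ with the following properties.*

1. *It accepts a uniform point with probability at least $\varepsilon_0$.*
2. *For every non-zero ideal $I$, it accepts any point within distance $\rho$ of $I^*$ with probability at most $\big(3\cdot2^{-h}N(I)\big)^{1/2}$.*

The second statement is a search-to-decision reduction for decoding in a fixed ideal lattice.

**Theorem 4.** *Let $\rho,\varepsilon_0\in(0,1]$ and let $I\subset R$ be a non-zero ideal, with $1/\varepsilon_0$, $\log(1/\rho)$ and $\log N(I)$ polynomial. Suppose that a test accepts a uniform point of $V/R$ with probability at least $\varepsilon_0$, and accepts each point within distance $\rho$ of $I^*$ with probability at most $\varepsilon_0/2$.*

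*Then, given $I$ and $z+x$ with $z\in I^*$ and $\|x\|\le\rho/(8n\eta)$, one can compute $z$ with probability at least $1-2^{-n}$, in polynomial time and with polynomially many calls to the test.*

The proofs proceed as follows.

- From a single sample $(a,as+e)$ on the torus, with a very small error, we generate arbitrarily many samples modulo $q$ with the same secret (Lemma 2).
- One coordinate of the new errors can be given a variance that grows with the distance from a guess $\omega$ to $s_1$. The solver reacts to this variance, which allows us to locate $s_1$ (Lemma 1 and Proposition 1).
- To test a point $a$, we draw $s$ and $e$ ourselves and check whether $s_1$ is recovered. Near $I^*$ this rarely happens, by a counting argument.
- A second use of Lemma 1, now with the test as the oracle, locates each coordinate of the decoding error.

#### 2.2.1 Comments

**Origin of the tools.** The loss-of-information argument goes back to [14], and related arguments over rings appear in [3] and [7]. Locating a point by inflating one coordinate of the noise is the "oracle hidden center" method of Peikert, Regev and Stephens-Davidowitz [18]. It was used for search-to-decision reductions in [21] and [19]. Lemmas 1 and 5 are variants of statements in [18].

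The fixed offsets in the proof of Proposition 1, and the resulting factor $(mn)^{1/4}$, follow the treatment of spherical errors in [15]. Lemma 2 combines sample generation as in [13] and [1] with Gaussian rounding as in [8]. The quantum step is Regev's [20]. As in [22], it is applied once, without iteration.

**Remark on the secret.** The secret is never re-randomized. This is why the decision problem can be treated for any $\mathcal S$ satisfying our assumptions, whatever the factorization of $q$.

### 2.3 Examples

Suppose that the coefficients of $s-\mu$ are independent, centered and bounded by $1$, and that at most $\kappa$ of them are not identically zero. Hoeffding's inequality, applied to the real and imaginary parts of each coordinate, gives
$$\mathbb P\big(\|s-\mu\|_{\rm op}>\sqrt\kappa\,\eta\big)\le2n\exp(-\eta^2/4),$$
which is negligible. This proves $(\mathcal H_B)$ in the first three rows below, with $\mu=\mathbb E[s]$; in the third row one conditions on the support. The last row uses $\mu=0$ and $\|s\|_{\rm op}\le n$.

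| Law of the secret | $h$ | $B$ |
|---|---|---|
| uniform on $\{0,1\}^n$ | $n$ | $\sqrt n\,\eta$ |
| uniform on $\{-1,0,1\}^n$ | $n\log_23$ | $\sqrt n\,\eta$ |
| uniform ternary of weight $\kappa$ | $\kappa\log_2(2n/\kappa)$ | $\sqrt\kappa\,\eta$ |
| any ternary law of min-entropy $h$ | $h$ | $n$ |

Since $2^{-50}\delta^{10}m^{-4}\ge2^{-\log^2n}$ for large $n$, Main Results 1 and 2 follow from Theorem 2.

## 3 Ideals of larger norm in a subring

By Minkowski's bound, every ideal class of a power-of-two cyclotomic ring of degree $n'$ contains an ideal of norm $(n')^{O(n')}$. For prime ideals satisfying a congruence condition, Theorem 2 reaches this range at the price of a quasi-polynomial approximation factor.

**Theorem 5.** *Fix $C\ge1$. Let $n'$ be a power of two, let $k$ be the least power of two with $k\ge2C\log_2n'$, and put $n=kn'$. Suppose that the hypotheses of Main Result 1 hold in degree $n$, with $q/\sigma$ polynomial.*

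*Then a polynomial-time quantum algorithm finds a non-zero element of length $(n')^{O(\log n')}$ in every prime ideal of $\mathbb Z[Y]/(Y^{n'}+1)$ lying above a prime $p\le(n')^{Cn'}$ with $p\equiv1\pmod{2n}$.*

*Proof.* Identify the smaller ring with $R'=\mathbb Z[X^k]\subset R$. The given ideal is $\mathfrak p=(p,X^k-\theta)$, where $\theta\in\mathbb F_p$ satisfies $\theta^{n'}=-1$. Since $\mathbb F_p$ contains the $2n$-th roots of unity, $\theta$ has a $k$-th root $\zeta\in\mathbb F_p$, which can be computed in randomized polynomial time. We have $\zeta^n=-1$. Hence $I=(p,X-\zeta)$ is an ideal of $R$ of norm $p\le2^{n/2}$, and $I\cap R'=\mathfrak p$.

Main Result 1 gives a non-zero $g\in I$ of polynomial length. Let $g'$ be the product of its $k$ conjugates over $R'$. Then $g'$ is a non-zero element of $I\cap R'$, and $\|g'\|\le\|g\|_{\rm op}^k=(n')^{O(\log n')}$. ∎

## 4 Proofs

The following lemma is used for both Theorem 3 and Theorem 4. It is proved in Appendix A.

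**Lemma 1.** *Let $\varepsilon,H\in(0,1]$ and $L\ge1$, with $1/\varepsilon$, $1/H$ and $L$ polynomial, and let $\omega_0\in\mathbb C$ and $d_0>0$ be given. Let $c\in\mathbb C$ be unknown, with $|c-\omega_0|\le d_0$. Let $f:[0,L+H]\to[0,1]$ be an unknown measurable function such that*
$$f(y)-f(L+y)\ge\varepsilon\qquad\text{for all }y\in[0,H].\tag{3}$$
*Suppose that each query $(\omega,d,y)$ with $0<d\le d_0$, $|\omega-c|\le2d$ and $y\in[0,L]$ returns an independent bit whose mean is*
$$f\Big(y+\log\Big(1+\frac{H|\omega-c|^2}{4d^2}\Big)\Big),\tag{4}$$
*up to a uniformly negligible error. Then, for any polynomial $k$, one can compute $c$ within $2^{-k}d_0$ with probability at least $1-4^{-n}$. The procedure stops after polynomially many steps whether or not the hypotheses hold.*

### 4.1 Proof of Theorem 3

#### 4.1.1 Parameters and generation of samples

Set
$$\gamma=\frac{\sigma}{2(mn)^{1/4}},\qquad r=\frac\gamma B,\qquad T=\frac{\eta q}r,\qquad\beta=\frac{\gamma}{\eta qT\sqrt n}.$$
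By $(\mathcal H_\sigma)$ we have $\eta\le r\le\gamma\le\sigma\le q$ and $T\ge\eta$. Moreover,
$$\frac{3\gamma^2}{\sigma^2}=\frac3{4\sqrt{mn}},\qquad\frac\beta B=\frac{r^2}{\eta^2q^2\sqrt n}=\rho.\tag{5}$$
If $e\sim\mathcal N(\beta^2)$, then
$$\text{the variables }\ q^2T^2|e_l|^2/\gamma^2\ \text{ are independent and exponential with mean }\eta^{-2}.\tag{6}$$

Given $a,b\in V/R$, an element $w\in V$, and shapes $u\ge r^2$ and $\Gamma>0$, the procedure $\mathrm{Gen}(w,u,\Gamma)$ draws
$$t\sim D_{R,T^2},\qquad\varphi\sim D_{R-qta,\,u},\qquad g\sim\mathcal N(\Gamma),$$
and returns
$$(A,Y)=\big(qta+\varphi,\ \ qtb+\varphi w+g\big)\bmod qR.$$
The result does not depend on the representatives of $a$ and $b$, and $A\in R/qR$. The next lemma is also proved in Appendix A.

**Lemma 2.** *For all $a$ outside a subset of $V/R$ of negligible measure, the following holds. Let $s\in R$, $e\in V$ and $b=as+e\bmod R$, and suppose that*
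$$\nu:=q^2T^2e\bar e+u\,(w-s)\overline{(w-s)}\ \le\ 2\Gamma.\tag{7}$$
*Then the output of $\mathrm{Gen}(w,u,\Gamma)$ is within negligible distance of $(A,As+E\bmod qR)$, where $A$ is uniform in $R/qR$ and $E\sim\mathcal N(\nu+\Gamma)$ is independent of $A$. Neither the exceptional set nor the error bound depends on $s,e,w,u,\Gamma$.*

#### 4.1.2 Recovering one coordinate of the secret

**Proposition 1.** *Let $a$ be uniform in $V/R$, $s\sim\mathcal S$ and $e\sim\mathcal N(\beta^2)$, all independent. There is a polynomial-time algorithm $\mathcal L$ which, on input $(a,as+e\bmod R)$, outputs $\hat\omega\in\mathbb C$ such that the event*
$$W=\big\{\|s-\mu\|_{\rm op}\le B,\ \ |\hat\omega-s_1|\le(2B)^{-n}\big\}$$
*has probability at least $\varepsilon_0$.*

*Proof.* Fix $a$ outside the exceptional set of Lemma 2.

**Case 1: a search solver.** Let $P(s)$ be its success probability when the secret is $s$. The algorithm runs it on $m$ outputs of $\mathrm{Gen}(\mu,r^2,\sigma^2)$ and returns the first coordinate of the answer.

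By $(\mathcal H_B)$ and (6), except with negligible probability we have $\|s-\mu\|_{\rm op}\le B$ and $\nu\le2\gamma^2$. The generated errors then have shape $\sigma^2+\nu$, and $\sigma^2/(\sigma^2+\nu_l)\ge1-2\gamma^2/\sigma^2$. By (5) and Lemma 4(2), the solver succeeds with probability at least $P(s)^2/2$, up to a negligible error. Jensen's inequality gives $\mathbb P(W)\ge\delta^2/4\ge\varepsilon_0$.

**Case 2: a decision solver.** Let $P(s)$ be its acceptance probability when the secret is $s$, and $P_\infty$ its acceptance probability on uniform input. The algorithm first tosses a coin to decide whether to complement all answers of the solver. At the cost of a factor $1/2$, we may therefore assume that $\mathbb E[P(s)]-P_\infty\ge\delta$.

*The algorithm.* Set
$$H=\frac\delta{24m},\qquad d_0=B\sqrt H,\qquad L=\frac n2\log(nq^2),\qquad\varepsilon=\frac\delta{16}.$$
The algorithm draws $\omega_0$ uniformly in the disc of center $\mu_1$ and radius $2B$. It also draws independent offsets $o^{(1)},\dots,o^{(m)}$ from the Gaussian law of shape $(0,\sigma^2,\dots,\sigma^2)$. These are drawn once and kept for all queries. It then runs the procedure of Lemma 1 until the accuracy is $(2B)^{-n}$.

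To answer a query $(\omega,d,y)$, it calls $\mathrm{Gen}(w,u,\Gamma)$ independently $m$ times, with
$$w_1=\omega,\qquad u_1=\frac{H\sigma^2\exp(y)}{4d^2},\qquad\Gamma_1=\sigma^2\exp(y),$$
$$w_l=\mu_l,\qquad u_l=r^2,\qquad\Gamma_l=\gamma^2\qquad(l\ge2).$$
It adds $o^{(j)}$ to the second component of the $j$-th sample and returns the answer of the solver on these samples. The calls are legitimate because $u_1\ge\sigma^2/(4B^2)\ge r^2$.

*Four favorable events.* Consider first
$$\begin{aligned}
\Omega_1&=\big\{\|s-\mu\|_{\rm op}\le B,\ \ P(s)-P_\infty\ge\delta/2\big\},\\
\Omega_2&=\big\{q^2T^2|e_1|^2\le H\gamma^2,\ \ q^2T^2|e_l|^2\le\gamma^2\text{ for all }l\ge2\big\},\\
\Omega_3&=\big\{|\omega_0-s_1|\le d_0\big\}.
\end{aligned}$$
Since $P(s)-P_\infty\le1$, the inequality $P(s)-P_\infty\ge\delta/2$ holds with probability at least $\delta/2$. With $(\mathcal H_B)$ this gives $\mathbb P(\Omega_1)\ge\delta/4$. By (6),
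$$\mathbb P(\Omega_2)\ge\big(1-\exp(-H\eta^2)\big)\big(1-n\exp(-\eta^2)\big)\ge H/4.$$
Given any $s$ satisfying $\Omega_1$, the event $\Omega_3$ has probability $d_0^2/(2B)^2=H/4$.

Fix $s$ and $e$ satisfying $\Omega_1\cap\Omega_2$, and put
$$v_l=q^2T^2|e_l|^2+r^2|s_l-\mu_l|^2+\gamma^2\in[\gamma^2,3\gamma^2],\qquad l\ge2.$$
For $x>0$, let $F_o(x)$ be the acceptance probability of the solver on the samples
$$\big(A^{(j)},\ A^{(j)}s+o^{(j)}+E^{(j)}\bmod qR\big),\qquad j=1,\dots,m,$$
where the $A^{(j)}$ are uniform and the $E^{(j)}$ are Gaussian of shape $(x,v_2,\dots,v_{n/2})$, all independent. Define
$$\Omega_4=\big\{F_o(\sigma^2)\ge P_\infty+\delta/4\big\}.$$

Suppose for a moment that the offsets had shape $(0,\sigma^2-v_2,\dots,\sigma^2-v_{n/2})$. For $x=\sigma^2$, the sums $o^{(j)}+E^{(j)}$ would then have law $\mathcal N(\sigma^2)$. The mean of $F_o(\sigma^2)$ would be $P(s)$, and $\Omega_4$ would have probability at least $\delta/4$. By (5) and Lemma 4(2), applied on the coordinates $l\ge2$, the event $\Omega_4$ has probability at least $\delta^2/32$ under the actual law of the offsets.

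*The hypotheses of Lemma 1.* Assume that all four events hold, and set
$$c=s_1,\qquad f(y)=F_o\big(q^2T^2|e_1|^2+\sigma^2\exp(y)\big).$$
For a query with $|\omega-c|\le2d$, we have $\nu_1\le\gamma^2+H\sigma^2\exp(y)\le2\Gamma_1$, and $\nu_l\le2\gamma^2=2\Gamma_l$ for $l\ge2$. Hence (7) holds. Moreover $\nu_l+\Gamma_l=v_l$ for $l\ge2$, and
$$\nu_1+\Gamma_1=q^2T^2|e_1|^2+\sigma^2\exp(y)\Big(1+\frac{H|\omega-c|^2}{4d^2}\Big).$$
Lemma 2 therefore gives (4).

It remains to check (3). Let $y\in[0,H]$ and $x=q^2T^2|e_1|^2+\sigma^2\exp(y)$, so that $\sigma^2\le x\le(1+3H)\sigma^2$. The density of an isotropic planar Gaussian of variance $x$ is at least $\sigma^2/x$ times that of variance $\sigma^2$. The two laws are thus at distance at most $1-\sigma^2/x\le3H$, and
$$f(y)\ge F_o(\sigma^2)-3mH\ge P_\infty+\delta/8.$$
In the shape that defines $f(L+y)$, the first coordinate is at least $\exp(L)$ and the others are at least $1$. Its geometric mean is then at least $nq^2$. Lemma 5, rescaled by $q$, shows that each error is within $2^{-n}$ of uniform modulo $qR$. Hence
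$$f(L+y)\le P_\infty+m2^{-n},$$
and (3) follows.

*Conclusion.* On $\Omega_1\cap\dots\cap\Omega_4$, Lemma 1 shows that $W$ holds with probability at least $1-4^{-n}$. A further factor $1/2$ absorbs this failure probability and the exceptional values of $a$. We obtain
$$\mathbb P(W)\ge\frac12\cdot\frac12\cdot\frac\delta4\cdot\frac H4\cdot\frac H4\cdot\frac{\delta^2}{32}=\frac{\delta^5}{8192\cdot576\,m^2}\ge\varepsilon_0.\qquad∎$$

#### 4.1.3 Construction of the test

On input $a\in V/R$, the test draws $s\sim\mathcal S$ and $e\sim\mathcal N(\beta^2)$, runs $\mathcal L$ on $(a,as+e\bmod R)$, and accepts if $W$ occurs. It can check $W$ because it knows $s$. The first claim of Theorem 3 is Proposition 1.

For the second claim, let $a=z+x$ with $z\in I^*$ and $\|x\|\le\rho$. The second input of $\mathcal L$ is
$$zs+x\mu+x(s-\mu)+e\mod R.$$
Let $\mathbb P^\circ$ refer to the experiment in which this input is replaced by $zs+x\mu+e\bmod R$. If $\|s-\mu\|_{\rm op}\le B$, then $\|x(s-\mu)\|\le\rho B=\beta$, and Lemma 4(1) gives
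$$\mathbb P(W\mid s)^2\le3\,\mathbb P^\circ(W\mid s).$$
For all other $s$ both sides vanish. By Jensen's inequality, $\mathbb P(W)^2\le3\,\mathbb P^\circ(W)$.

A given output $\hat\omega$ satisfies $W$ for at most one $s\in R$. Indeed, if $s\ne s'$ are both within $B$ of $\mu$ for $\|\cdot\|_{\rm op}$, then (1) gives
$$|s_1-s_1'|\ge(2B)^{1-n/2}>2\,(2B)^{-n}.$$
Under $\mathbb P^\circ$, the law of $\hat\omega$ given $s$ depends only on the class of $zs$ in $I^*/R$. Consequently, the sum of $\mathbb P^\circ(W\mid s)$ over all $s$ for which $zs$ lies in a given class is at most $1$. There are $N(I)$ classes, so $(\mathcal H_h)$ yields
$$\mathbb P^\circ(W)\le2^{-h}\sum_{s}\mathbb P^\circ(W\mid s)\le2^{-h}N(I).$$
This proves Theorem 3. ∎

### 4.2 Proof of Theorem 4

Write $p=z+x$ for the input, and set
$$\lambda=\frac\rho{4\sqrt n},\qquad d_0=\frac\lambda{2\eta},\qquad H=1,\qquad L=\frac n2\log\frac n{\lambda^2},\qquad\varepsilon=\frac{\varepsilon_0}4.$$
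Then $\|x\|_{\rm op}\le\sqrt n\,\|x\|\le d_0$. We fix $l$ and apply Lemma 1 with $c=x_l$ and $\omega_0=0$.

To answer a query $(\omega,d,y)$, define shapes by
$$u_l=\frac{\lambda^2\exp(y)}{4d^2},\qquad\Gamma_l=\lambda^2\exp(y),\qquad u_k=\eta^2,\qquad\Gamma_k=\lambda^2\qquad(k\ne l).$$
Note that $u\ge\eta^2$. Draw independently $t\sim D_{R,u}$, $g\sim\mathcal N(\Gamma)$ and $z'$ uniform in $I^*/R$. The last is obtained from a basis of $I^*$ with uniform coefficients modulo $N(I)$. Run the test on
$$a=z'+t\,(p-\omega\mathbf 1_l)+g\mod R,$$
and return $1$ if it rejects.

We have $a=(z'+tz)+t(x-\omega\mathbf 1_l)+g$. Since $tz\in I^*$, the term $z'+tz$ is uniform in $I^*/R$ and independent of $(t,g)$.

Put $\nu=u\,(x-\omega\mathbf 1_l)\overline{(x-\omega\mathbf 1_l)}$. If $|\omega-c|\le2d$, then $\nu_l\le\Gamma_l$, and $\nu_k=\eta^2|x_k|^2\le\lambda^2/4$ for $k\ne l$. We apply Lemma 6 with $\Lambda=\Lambda'=R$, for which
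$$\theta\le\Big(\sum_{j\in\mathbb Z}\exp(-\pi\eta^2j^2)\Big)^n-1$$
is negligible. It follows that $t(x-\omega\mathbf 1_l)+g$ is within negligible distance of $\mathcal N(\nu+\Gamma)$.

Thus (4) holds if $f(y)$ denotes the probability that the test rejects $z'+E$, where $E$ is an independent Gaussian of shape
$$v_l=\lambda^2\exp(y),\qquad v_k=\lambda^2+\eta^2|x_k|^2\quad(k\ne l).$$

Let $y\in[0,1]$. Then $v\le3\lambda^2$, and since $\rho^2=16n\lambda^2$,
$$\mathbb P(\|E\|>\rho)\le\mathbb P(\chi^2_n>5n)\le\exp(-n).$$
Hence $f(y)\ge1-\varepsilon_0/2-\exp(-n)$. At $L+y$ the geometric mean of the shape is at least $\lambda^2\exp(2L/n)=n$, so Lemma 5 gives $f(L+y)\le1-\varepsilon_0+2^{-n}$. Condition (3) follows.

Applying Lemma 1 to each $l$, we obtain $\hat x$ with $\|\hat x-x\|_{\rm op}<1/(2N(I))$, except with probability at most $n4^{-n}\le2^{-n}$. Since $z\in N(I)^{-1}R$, rounding each coefficient of $p-\hat x$ to the nearest multiple of $1/N(I)$ gives $z$. ∎

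### 4.3 Proof of Theorem 2

Condition (2) reads $2^{-h}N(I)\le\varepsilon_0^2/16$. The test of Theorem 3 then accepts points within distance $\rho$ of $I^*$ with probability at most $\varepsilon_0/2$. Theorem 4 gives the first claim, because $\rho/(8n\eta)=d_*$.

For the second claim we use the following result, where $\lambda_1$ denotes the length of a shortest non-zero vector.

**Lemma 3 (Regev [20, Lemma 3.14]).** *There is a polynomial-time quantum algorithm which, given an $n$-dimensional lattice $\Lambda$, a number $d<\lambda_1(\Lambda^*)/2$, and an oracle returning the closest vector of $\Lambda^*$ for all points within distance $d$ of $\Lambda^*$, outputs a sample from the law on $\Lambda$ proportional to $\exp(-\pi\|g\|^2/\tau^2)$, where $\tau=\sqrt n/(\sqrt2\,d)$, up to a negligible error.*

We have $\lambda_1(I^*)>2d_*$. Otherwise, for a shortest non-zero $z\in I^*$, the decoder run on $z/2$ would output each of $0$ and $z$ with probability greater than $1/2$.

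The decoder errs with probability at most $2^{-n}$ on every valid input. Run reversibly, it therefore implements the oracle of Lemma 3 up to an exponentially small error. Let $g$ be the sample obtained for $\Lambda=I$ and $d=d_*$. By Banaszczyk's bound [2, Lemma 1.5], the law in Lemma 3 gives mass at most $2^{-n}$ to vectors longer than $\tau\sqrt n$. Here
$$\tau\sqrt n=\frac n{\sqrt2\,d_*}\le\ell_*.$$

It remains to exclude $g=0$. By Poisson summation, $\sum_{g\in I}\exp(-\pi\|g\|^2/\tau^2)\ge\tau^n/N(I)$. Minkowski's theorem gives $2d_*<\lambda_1(I^*)\le\sqrt n\,N(I)^{-1/n}$, that is, $\tau>\sqrt2\,N(I)^{1/n}$. The mass of $0$ is therefore at most $2^{-n/2}$. ∎

## References

[1] B. Applebaum, D. Cash, C. Peikert and A. Sahai. Fast cryptographic primitives and circular-secure encryption based on hard learning problems. *CRYPTO*, 2009.

[2] W. Banaszczyk. New bounds in some transference theorems in the geometry of numbers. *Math. Ann.* 296, 1993.

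[3] M. Bolboceanu, Z. Brakerski, R. Perlman and D. Sharma. Order-LWE and the hardness of Ring-LWE with entropic secrets. *ASIACRYPT*, 2019.

[4] K. Boudgoust, E. Gachon and A. Pellet-Mary. Some easy instances of Ideal-SVP and implications on the partial Vandermonde knapsack problem. *CRYPTO*, 2022.

[5] K. Boudgoust, C. Jeudy, A. Roux-Langlois and W. Wen. On the hardness of Module-LWE with binary secret. *CT-RSA*, 2021.

[6] Z. Brakerski and N. Döttling. Hardness of LWE on general entropic distributions. *EUROCRYPT*, 2020.

[7] Z. Brakerski and N. Döttling. Lossiness and entropic hardness for Ring-LWE. *TCC*, 2020.

[8] Z. Brakerski, A. Langlois, C. Peikert, O. Regev and D. Stehlé. Classical hardness of learning with errors. *STOC*, 2013.

[9] J. H. Cheon, A. Kim, M. Kim and Y. Song. Homomorphic encryption for arithmetic of approximate numbers. *ASIACRYPT*, 2017.

[10] I. Chillotti, N. Gama, M. Georgieva and M. Izabachène. TFHE: fast fully homomorphic encryption over the torus. *J. Cryptology* 33, 2020.

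[11] R. Cramer, L. Ducas and B. Wesolowski. Mildly short vectors in cyclotomic ideal lattices in quantum polynomial time. *J. ACM* 68, 2021.

[12] J. Felderhoff, A. Pellet-Mary, D. Stehlé and B. Wesolowski. Ideal-SVP is hard for small-norm uniform prime ideals. *TCC*, 2023.

[13] C. Gentry, C. Peikert and V. Vaikuntanathan. Trapdoors for hard lattices and new cryptographic constructions. *STOC*, 2008.

[14] S. Goldwasser, Y. Kalai, C. Peikert and V. Vaikuntanathan. Robustness of the learning with errors assumption. *ICS*, 2010.

[15] V. Lyubashevsky, C. Peikert and O. Regev. On ideal lattices and learning with errors over rings. *J. ACM* 60, 2013.

[16] D. Micciancio. On the hardness of learning with errors with binary secrets. *Theory of Computing* 14, 2018.

[17] C. Peikert. An efficient and parallel Gaussian sampler for lattices. *CRYPTO*, 2010.

[18] C. Peikert, O. Regev and N. Stephens-Davidowitz. Pseudorandomness of Ring-LWE for any ring and modulus. *STOC*, 2017.

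[19] A. Pellet-Mary and D. Stehlé. On the hardness of the NTRU problem. *ASIACRYPT*, 2021.

[20] O. Regev. On lattices, learning with errors, random linear codes, and cryptography. *J. ACM* 56, 2009.

[21] M. Rosca, D. Stehlé and A. Wallet. On the Ring-LWE and Polynomial-LWE problems. *EUROCRYPT*, 2018.

[22] D. Stehlé, R. Steinfeld, K. Tanaka and K. Xagawa. Efficient public key encryption based on ideal lattices. *ASIACRYPT*, 2009.

## Appendix A. Technical results

### A.1 Proof of Lemma 1

For $\tau\in[0,H]$ let $\Phi(\tau)=\frac1L\int_\tau^{L+\tau}f$. By (3), for $0\le\tau\le\tau'\le H$,
$$\Phi(\tau)-\Phi(\tau')=\frac1L\int_\tau^{\tau'}\big(f(y)-f(L+y)\big)\,dy\ge\frac{\varepsilon(\tau'-\tau)}L.\tag{8}$$

Suppose that $c$ lies in a known disc of radius $d\le d_0$. Choose a $(d/4)$-net of this disc, consisting of a bounded number of its points. Every net point $\omega$ satisfies $|\omega-c|\le2d$. If $y$ is uniform in $[0,L]$, the query $(\omega,d,y)$ has mean $\Phi(\tau_\omega)$ up to a negligible error, where
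$$\tau_\omega=\log\Big(1+\frac{H|\omega-c|^2}{4d^2}\Big)\in[0,H].$$
By Hoeffding's inequality, polynomially many queries estimate all the $\Phi(\tau_\omega)$ within $\varepsilon H/(100L)$, except with probability $4^{-n}/k$.

Some net point $\omega^*$ is within $d/4$ of $c$. For any net point with $|\omega-c|>d/2$,
$$\tau_\omega-\tau_{\omega^*}\ge\log(1+H/16)-\log(1+H/64)\ge H/25.$$
By (8), such a point has a smaller estimate than $\omega^*$. The net point with the largest estimate is therefore within $d/2$ of $c$, and we have halved the radius of the disc. Performing this step $k$ times proves the lemma. ∎

### A.2 Proof of Lemma 2

Consider the lattices of $V^2$
$$\Lambda'=\{(t,\varphi):t\in R,\ qta+\varphi\in R\},\qquad\Lambda=\{(t,\varphi):t\in R,\ qta+\varphi\in qR\}.$$
The map $(t,\varphi)\mapsto A$ identifies $\Lambda'/\Lambda$ with $R/qR$. Since $u\ge\eta^2$, Poisson summation shows that the normalizing constant of $D_{R-qta,u}$ is independent of $t$, up to a negligible relative error. Hence $(t,\varphi)$ is within negligible distance of $D_{\Lambda',\Sigma}$, where $\Sigma=T^2\oplus u$.

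Modulo $qR$ we have
$$Y-As=qte+\varphi(w-s)+g=:M(t,\varphi)+g,$$
and $M\Sigma M^{\mathsf T}$ is multiplication by $\nu$. By (7) and Lemma 6, it suffices to show that the quantity $\theta$ attached to $\Lambda$ and $\Sigma$ is negligible.

Writing the elements of $\Lambda$ as $(t,q(t'-ta))$ with $t,t'\in R$, we find
$$\Lambda^*=\{(\xi',\xi/q):\ \xi\in R,\ \xi'\in\bar a\xi+R\}.$$
Since $u\ge r^2$,
$$\theta\le\theta(a):=\sum_{(\xi',\xi/q)\in\Lambda^*\setminus\{0\}}\exp\Big(-\pi T^2\|\xi'\|^2-\pi\frac{r^2}{q^2}\|\xi\|^2\Big).$$
The terms with $\xi=0$ sum to $\big(\sum_{j\in\mathbb Z}\exp(-\pi T^2j^2)\big)^n-1$, which is negligible because $T\ge\eta$.

Let $\xi\ne0$. By (1), the map $a\mapsto\bar a\xi$ is a surjective endomorphism of $V/R$, so it preserves the uniform law. For uniform $a$, the mean of $\sum_{\xi'\in\bar a\xi+R}\exp(-\pi T^2\|\xi'\|^2)$ is therefore $T^{-n}$. The terms with $\xi\neq0$ thus have total mean at most
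$$T^{-n}\Big(\sum_{j\in\mathbb Z}\exp(-\pi r^2j^2/q^2)\Big)^n\le\Big(\frac{1+q/r}T\Big)^n\le\Big(\frac2\eta\Big)^n.$$
Hence $\bar\theta=\mathbb E[\theta(a)]$ is negligible. By Markov's inequality, $\theta(a)\le\bar\theta^{1/2}$ outside a set of measure at most $\bar\theta^{1/2}$. This set does not depend on $s,e,w,u,\Gamma$. ∎

## Appendix B. Some bounds for Gaussian measures

The three lemmas below are known in various forms; for the last one, see [20] and [17]. We prove them in our normalization.

**Lemma 4.** *Let $\psi$ be a measurable function with values in $[0,1]$.*

1. *If $P=\mathcal N(\beta^2)$ and $Q$ is its translate by a vector of length at most $\beta$, then $(\int\psi\,dQ)^2\le3\int\psi\,dP$.*
2. *Let $P$ and $Q$ be products of at most $mn$ non-degenerate centered real Gaussian laws. Suppose that each variance under $Q$ is between $1-\frac3{4\sqrt{mn}}$ and $1$ times the corresponding variance under $P$. Then $(\int\psi\,dQ)^2\le2\int\psi\,dP$.*

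*Proof.* By the Cauchy–Schwarz inequality, $(\int\psi\,dQ)^2\le J\int\psi\,dP$ with $J=\int(dQ/dP)^2\,dP$. For a translation by $x$, we have $J=\exp(\|x\|^2/\beta^2)\le3$. In the second case, a variance ratio $1-\tau$ contributes to $J$ a factor $(1-\tau^2)^{-1/2}\le\exp(\tau^2)$. Hence $J\le\exp(9/16)\le2$. ∎

**Lemma 5.** *If a shape $v$ satisfies $(\prod_lv_l)^{2/n}\ge n$, then $\mathcal N(v)$ modulo $R$ is within distance $2^{-n}$ of the uniform law on $V/R$.*

*Proof.* The Fourier coefficient of this law at $\xi\in R$ is $\exp(-2\pi^2\langle\xi,v\xi\rangle)$. For $\xi\ne0$, the inequality of arithmetic and geometric means and (1) give
$$\langle\xi,v\xi\rangle=\frac2n\sum_lv_l|\xi_l|^2\ge\Big(\prod_lv_l|\xi_l|^2\Big)^{2/n}\ge n.$$
The lattice $v^{1/2}R$ thus has minimum distance at least $\sqrt n$. By a volume comparison, it has at most $(2k+3)^n$ points of length less than $(k+1)\sqrt n$. The sum of the non-trivial Fourier coefficients is then at most
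$$\sum_{k\ge1}\big((2k+3)\exp(-2\pi^2k^2)\big)^n\le2^{-n},$$
and this sum bounds the deviation of the density from $1$. ∎

**Lemma 6.** *Let $\Lambda\subset\Lambda'$ be full-rank lattices of $\mathbb R^k$ and let $M:\mathbb R^k\to\mathbb R^n$ be linear. Let $\Sigma$ and $\Gamma$ be positive definite, with $M\Sigma M^{\mathsf T}\le2\Gamma$, and put*
$$\theta=\sum_{\xi\in\Lambda^*\setminus\{0\}}\exp\big(-\pi\langle\xi,\Sigma\xi\rangle\big).$$
*Let $x\sim D_{\Lambda',\Sigma}$ and let $g$ be an independent centered Gaussian vector with covariance $\Gamma$. Then $(x\bmod\Lambda,\ Mx+g)$ is within distance $2\theta$ of the product of the uniform law on $\Lambda'/\Lambda$ and the centered Gaussian law with covariance $M\Sigma M^{\mathsf T}+\Gamma$.*

*Proof.* We may assume $\theta<1/2$. Let $\Sigma_0=(\Sigma^{-1}+M^{\mathsf T}\Gamma^{-1}M)^{-1}$. The hypothesis says that $\Gamma^{-1/2}M\Sigma^{1/2}$ has operator norm at most $\sqrt2$. Hence $M^{\mathsf T}\Gamma^{-1}M\le2\Sigma^{-1}$ and $\Sigma_0\ge\Sigma/3$.

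Completing the square shows that the density of the pair at $(C,y)$, where $C\in\Lambda'/\Lambda$, is proportional to
$$\exp\Big(-\tfrac12\big\langle y,(M\Sigma M^{\mathsf T}+\Gamma)^{-1}y\big\rangle\Big)\sum_{x\in C}\exp\Big(-\tfrac12\big\langle x-x_y,\Sigma_0^{-1}(x-x_y)\big\rangle\Big),$$
with $x_y=\Sigma_0M^{\mathsf T}\Gamma^{-1}y$. By Poisson summation, the last sum equals a constant independent of $(C,y)$ times a factor that differs from $1$ by at most
$$\sum_{\xi\in\Lambda^*\setminus\{0\}}\exp\big(-2\pi^2\langle\xi,\Sigma_0\xi\rangle\big)\le\theta.$$
The density of the pair is therefore at least $(1-\theta)/(1+\theta)\ge1-2\theta$ times that of the product law, which gives the claim. ∎
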